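\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{construction}[proposition]{Construction}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathfrak d}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\scc}{\mathsf c}
\newcommand{\sW}{\mathsf W}
\newcommand{\sF}{\mathsf F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Hom}{\mathrm{Hom}}
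\newcommand{\ev}{\mathsf{ev}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\eps}{\varepsilon}

\title{Higher genus correspondence between tropical and algebraic curves\\ with fixed complex structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an enumerative correspondence theorem in every genus $g\ge3$ for toric varieties of every dimension. For almost all contact orders, the number of maps from a general curve of genus $g$ meeting general subvarieties equals a count of tropical curves with explicit multiplicities. The main step is a Brill--Noether--Petri theorem for these maps: they are unobstructed, and they exist exactly when the contact vectors contain $g$ disjoint bases. We also construct a logarithmically smooth compactification of the space of maps and determine the well-spacedness condition, which involves the Weierstrass points.
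\end{abstract}

\tableofcontents

\section{Introduction}

To count curves in a toric variety tropically, one must know which tropical curves lift, and in how many ways. Mikhalkin \cite{Mi} carried this out for surfaces, and Nishinou--Siebert \cite{NS} in genus $0$. Cela--Koyama \cite{CK} recently settled genus $1$, with the complex structure either free or fixed. In higher genus even maps from smooth curves can be obstructed, and the methods of \cite{CK} do not apply. This paper extends the fixed complex structure half of their theorem to all genera $g\ge3$, for almost all contact orders.

Let $X$ be a smooth projective toric variety of dimension $r$, with torus $T$, cocharacter lattice $N_X$ and character lattice $M_X$. Fix nonzero subspaces $V_1,\dots,V_m\subseteq (N_X)_\Q$, any $m-1$ of which span $(N_X)_\Q$, and put
\[
\Lambda_X=\Big\{\delta\in\bigoplus_j V_j:\ \sum_j\delta_j=0\Big\}.
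\]
In the main example each $V_j$ is the line spanned by a ray of the fan, with repetitions allowed. This prescribes the number of contact points on each boundary divisor, and $\delta$ records the orders of tangency. We call $\delta\in\Lambda_X\cap N_X^m$ \emph{generic} if it lies outside a certain proper Zariski closed subset of $\Lambda_X$. This subset depends only on the $V_j$ and on the integers $g,n,n_0$ below. Generic contact orders have density one in every open cone of $(\Lambda_X)_\R$.

Let $n\ge1$ and $0\le n_0\le n$, and let $(C,p_1,\dots,p_{n_0})$ be a general pointed curve of genus $g$. A \emph{map of degree $\delta$} consists of further points $p_{n_0+1},\dots,p_n,z_1,\dots,z_m\in C$, with all $n+m$ points distinct, and a morphism $f\colon C\smallsetminus\{z_j\}\to T$ such that
\[
\operatorname{div}(\chi\circ f)=\sum_j\langle\chi,\delta_j\rangle z_j\qquad(\chi\in M_X).
\]
The expected dimension of the space of such maps is
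\[
d=m+n-n_0+r(1-g).
\]
Let $Z_1,\dots,Z_n\subseteq X$ be general $T$-translates of subvarieties meeting $T$, with codimensions adding up to $d$. Let $\mathsf N^{\mathrm{alg}}$ be the number of maps of degree $\delta$ with $f(p_i)\in Z_i$ for all $i$. Let $\mathsf N^{\mathrm{trop}}$ be the number of well-spaced tropical curves (Definition~\ref{def:ws}) meeting general translates of the tropicalizations of the $Z_i$, counted with the multiplicities of Theorems~\ref{thm:C} and~\ref{thm:D}.

\begin{mainthm}\label{thm:A}
Let $g\ge3$ and let $\delta$ be generic. The maps counted by $\mathsf N^{\mathrm{alg}}$ form a finite reduced scheme, and
\[
\mathsf N^{\mathrm{alg}}=\mathsf N^{\mathrm{trop}}.
\]
\end{mainthm}

The hypotheses of Theorem~\ref{thm:A} remain in force in Theorems~\ref{thm:B}--\ref{thm:D}. Their role is discussed in \S\ref{sec:limits}.

\begin{table}[h]
\centering
\begin{tabular}{@{}lllll@{}}
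\toprule
 & Dimension & Genus & Count & Contact orders\\
\midrule
Mikhalkin \cite{Mi} & $2$ & all & enumerative & \\
Nishinou--Siebert \cite{NS} & all & $0$ & enumerative & \\
Abramovich--Chen--Gross--Siebert \cite{ACGS} & all & all & virtual & \\
Cela--Koyama \cite{CK} & all & $1$ & enumerative & \\
\midrule
Theorem~\ref{thm:A} (fixed general curve) & all & $\ge3$ & enumerative & generic\\
\bottomrule
\end{tabular}
\caption{Correspondence theorems for toric targets.}
\end{table}

\subsection{The space of genus $g$ maps}

The general curve has $g^3-g$ Weierstrass points, all simple. Let $\sW$ be the set of these points, and put $\sF=\sW\cup\{p_1,\dots,p_{n_0}\}$ and $\mathsf L=\sW\cup\{p_i\}\cup\{z_j\}$. Let $\Conf$ be the space of placements of the labels in $\mathsf L\smallsetminus\sF$ at distinct points of $C\smallsetminus\sF$. Let $\overline{\Conf}$ be the fibre of $\overline{\mathcal M}_{g,\mathsf L}\to\overline{\mathcal M}_{g,\sF}$ over $(C,\sF)$. This Fulton--MacPherson space \cite{FM} is a smooth projective compactification of $\Conf$ with simple normal crossings boundary. Define
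\[
\cZ=\Big\{\sum_j\delta_j\otimes z_j=0\ \text{ in }\ N_X\otimes\Jac(C)\Big\}\subseteq\Conf ,
\]
and let $\overline\cZ$ be its closure. By recording $f(p_1)$, we identify $\cZ\times T$ with the space of maps whose markings avoid $\sW$.

\begin{mainthm}\label{thm:B}
\begin{enumerate}[label=(\alph*)]
\item The scheme of maps of degree $\delta$ is smooth of pure dimension $d$.
\item It is nonempty if and only if $\delta_1,\dots,\delta_m$ contain $g$ disjoint bases of $(N_X)_\Q$.
\item $\overline\cZ$ is smooth and transverse to every stratum of $\overline{\Conf}$.
\end{enumerate}
\end{mainthm}

Thus $\overline\cZ\times X$ is proper and logarithmically smooth. It takes the place that the space of Ranganathan--Santos-Parker--Wise \cite{RSW} has in genus $1$.

\subsection{Tropical well-spaced genus $g$ maps}

Since $C$ does not degenerate, the genus of our tropical curves is carried by a vertex. A \emph{type} $\sigma$ is a tree with a root $o$ of genus $g$ and with legs labelled by $\mathsf L$. We require the other vertices to be at least trivalent, and the legs in $\sF$ to lie in distinct branches at $o$. Types index the strata of $\overline{\Conf}$.

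Orient edges and legs away from $o$. For an edge or leg $e$, let $S_e$ be the set of $j$ such that $e$ leads to $z_j$, and give $e$ the slope $u_e=\sum_{j\in S_e}\delta_j$. A tropical curve $h$ of type $\sigma$ in $(N_X)_\R$ is given by $h(p_1)$ and the lengths of the bounded edges. These data form a cone, also denoted $\sigma$, with lattice $N_\sigma$. The map $\ev\colon h\mapsto(h(p_i))_i$ is linear on $\sigma$.

Let $I_v$ be the set of outgoing edges and legs at a vertex $v$. There are three kinds of vertices. For each we define a set $F_v\subseteq I_v$ of \emph{fixed} edges and a number $\alpha_v$.
\begin{itemize}
\item At the root, $F_v$ consists of the edges leading to $\sF$, and $\alpha_v=0$.
\item A vertex $v\ne o$ on the path to a leg in $\sW$ is a \emph{Weierstrass vertex}. Here $F_v$ consists of the edge leading to that leg, and $\alpha_v=1$.
\item Any other vertex is \emph{ordinary}. Here $F_v=\emptyset$ and $\alpha_v=2$.
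\end{itemize}
Put $P_v=I_v\smallsetminus F_v$. For $S\subseteq\{1,\dots,m\}$ and $J\subseteq I_v$, set
\begin{equation}\label{eq:rho}
\rk(S)=\operatorname{codim}\sum_{j\notin S}V_j,\qquad
\rho(J)=\rk\Big(\bigcup_{e\in J}S_e\Big)-\sum_{e\in J}\rk(S_e).
\end{equation}
For example, let $X=\PP^r$ and let the $V_j$ be spanned by rays. If $S$ contains all the contact points of exactly $k$ coordinate hyperplanes, then $\rk(S)=\max(k-1,0)$.

\begin{definition}\label{def:ws}
A type is \emph{well-spaced} if, at every vertex $v$, we have $|P_v|=g\rho(I_v)+\alpha_v$ and
\begin{equation}\label{eq:hall}
|J|\ \ge\ g\,\rho(J\cup F_v)+\alpha_v\qquad\text{for all }J\subseteq P_v\text{ with }|J|\ge\alpha_v .
\end{equation}
\end{definition}

Since $\sum_v\rho(I_v)=r$, a well-spaced cone has dimension $d$. We use the term only for these maximal cones.

\subsection{The correspondence theorem}

For a well-spaced type $\sigma$, let $w(\sigma)$ be the number of points of $\overline\cZ$ in the stratum of $\sigma$. Let $c(\tau)$ be the multiplicity of a maximal cone $\tau$ of the tropicalization of $\prod_i(Z_i\cap T)$, and let $N_\tau$ be its lattice.

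\begin{mainthm}[Correspondence theorem, Part I]\label{thm:C}
For a general vector $\mathbf v\in(N_X)^n_\R$,
\[
\mathsf N^{\mathrm{alg}}=\sum_\sigma w(\sigma)\sum_\tau c(\tau)\,\big[N_X^n:\ev(N_\sigma)+N_\tau\big],
\]
where $\sigma$ runs over well-spaced types and $\tau$ over maximal cones such that $\tau+\mathbf v$ meets $\ev(\sigma)$.
\end{mainthm}

\subsection{Weights of maximal cones}

The weights are expressed through the following linear algebra.

\begin{definition}
A \emph{datum} $\dd$ consists of a finite set $I$, finite-dimensional $\Q$-vector spaces $V_i$ for $i\in I$, and a finitely generated subgroup $M\subseteq\bigoplus_iV_i^*$ with $M\cap V_i^*=0$ for all $i$. Put $\Lambda=M^\perp\subseteq\bigoplus_iV_i$. For $\chi=(\chi_i)\in M$ and $u\in\Lambda$, write $\langle\chi,u_i\rangle=\chi_i(u_i)$. We call $u$ a \emph{slope} if all these numbers are integers. For $J\subseteq I$, set
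\[
M_J=M\cap\bigoplus_{i\in J}V_i^*,\qquad \rho(J)=\operatorname{rank}M_J,\qquad \eps(J)=|J|-1-g\rho(J).
\]
We call $J$ \emph{critical} if $\eps(J)=0$. Singletons are critical.

The \emph{restriction} $\dd|_J$ has spaces $(V_i)_{i\in J}$ and group $M_J$. For a partition $\pi$ of $I$, the \emph{contraction} $\dd/\pi$ is indexed by the blocks $J$ of $\pi$. Its spaces are $V_J=M_J^\perp\subseteq\bigoplus_{i\in J}V_i$, and its group is the image of $M$ in $\bigoplus_JV_J^*$.
\end{definition}

Slopes pass to restrictions and contractions, with $\langle\chi,u_J\rangle=\sum_{i\in J}\langle\chi,u_i\rangle$. We write $\rho(\pi)$ and $\eps(\pi)$ for the sums of $\rho$ and $\eps$ over the blocks. A partition of a subset of $I$ is completed by singletons, and $\hat0$ is the partition into singletons.

The global datum has index set $\mathsf L$, with the space $V_j$ at $z_j$ and $0$ elsewhere. Its group is $M_X$ and its slope is $\delta$. Restricting it to the legs beyond a vertex $v$ and contracting each branch gives a datum $\dd_v$ on $I_v$. The function $\rho$ of $\dd_v$ is the one in \eqref{eq:rho}.

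Put
\[
\sa=g!,\qquad \sbb=(g-1)!\,(g+1),\qquad \scc_s=(2-2g)\,\sa^s+(g^3-g)(\sbb^s-\sa^s).
\]
Here $\sa$ and $\sbb$ are the products of the Weierstrass gaps at a general point of $C$ and at a point of $\sW$. For $gs$ vectors $u_B=(u_i)_{i\in B}$ in a lattice of rank $s$, put
\[
D(u_B)=\sum_{(B_1,\dots,B_g)}\ \prod_{l=1}^g\det(u_i:i\in B_l)^2,
\]
where the sum is over ordered partitions of $B$ into sets of size $s$.

\begin{construction}\label{con:nu}
Let $\dd$ be a datum on $I=P\sqcup F$, with $F$ identified with $\sF$ and with $|P|=g\rho(I)$. We define a polynomial $\nu(\dd)$ in the slope $u$ by induction on $|P|$.

Set $\nu(\dd)=0$ if $|J|<g\rho(J\cup F)$ for some $J\subseteq P$, and set $\nu(\dd)=1$ if $P=\emptyset$. Otherwise, choose $A$ maximal among the proper subsets of $P$ with $|A|=g\rho(A\cup F)$. Put $B=P\smallsetminus A$ and $s=|B|/g$. Regard $u_B$ as a collection of vectors in the rank $s$ lattice $(M/M_{A\cup F})^*$, and set
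\[
\nu(\dd)=D(u_B)\,\nu(\dd|_{A\cup F})-\sum_{\pi\neq\hat0}\sa^{\rho(\pi)}\nu(\dd/\pi)-R .
\]
The sum is over partitions of $B$ into critical blocks. To define $R$, let $\pi_x$ be the partition whose only nontrivial block is $B\cup\{x\}$.
\begin{itemize}
\item If $\rho(B)=s$, then $R=\scc_s\,\nu(\dd/\pi_x)$ for any $x\in F$.
\item If $\rho(B)<s$, then $R=\sum_x\gamma_x^s\,\nu(\dd/\pi_x)$. The sum is over $x\in A\cup F$ with $\rho(B\cup\{x\})=s$. We take $\gamma_x=\sbb$ if $x\in\sW$ and $\gamma_x=\sa$ otherwise.
\end{itemize}
\end{construction}

\begin{mainthm}[Correspondence theorem, Part II]\label{thm:D}
For a well-spaced type, $w(\sigma)=\prod_vw_v$, with the following factors.
\begin{enumerate}[label=(\alph*)]
\item At an ordinary vertex, $w_v=\sa^{\rho(I_v)}$.
\item At a Weierstrass vertex,
\[
w_v=\sum_\pi\mu(\hat0,\pi)\,\sa^{\rho(\pi)}\,\sbb^{\rho(I_v)-\rho(\pi)}.
\]
The sum is over the poset of partitions of $P_v$ into critical blocks, and $\mu$ is its M\"obius function.
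\item At the root, $w_o=\nu(\dd_o)$, whatever choices are made in Construction~\ref{con:nu}.
\end{enumerate}
\end{mainthm}

Theorems~\ref{thm:C} and~\ref{thm:D} give the equality in Theorem~\ref{thm:A}. Finiteness and reducedness are proved together with Theorem~\ref{thm:C}.

\subsection{Specialization to generic directions}

\begin{corollary}
Suppose that $V_j=(N_X)_\Q$ for all $j$ and that $n_0=0$. Then every type contributing to Theorem~\ref{thm:C} has its Weierstrass legs at the root, exactly $gr$ further edges at the root, and all other vertices trivalent. If $u_1,\dots,u_{gr}$ are the slopes of these edges, then
\[
w(\sigma)=D(u_1,\dots,u_{gr})-\scc_r .
\]
\end{corollary}

\begin{proof}
Here $\rk(S)=0$ for every proper subset $S$, and a type contributes only if $\ev$ is injective on it. An edge leading to all the $z_j$ has slope $0$, so no such edge occurs. Hence $\rho(I_o)=r$, and all other vertices are trivalent. A trivalent Weierstrass vertex could slide without changing $\ev$, so there is none. By \eqref{eq:hall}, $S_e\ne\emptyset$ for all $e\in P_o$. Construction~\ref{con:nu} now applies with $A=\emptyset$ and $\rho(B)=r$.
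\end{proof}

For $g=3$, $r=1$ and slopes $(1,2,-3)$, the formula reads $216-24=192$. This agrees with the classical count on a general plane quartic. It has $24$ flexes $z$, and each pencil $|3z|$ has $8$ further ramification points.

\subsection{Comparisons with previous works}

Curves of fixed complex structure with moving incidence points were counted in genus $1$ by Pandharipande \cite{Pa} and Ionel \cite{Io}. Zinger \cite{Z2,Z3} treated genus $2$ in $\PP^2$ and $\PP^3$ and genus $3$ in $\PP^2$, and \cite{BMT} treats genus $2$ on del Pezzo surfaces. When all markings are fixed, Lian \cite{Li} solved the problem for $\PP^r$ in every genus. These works impose no tangency, so they are complementary to Theorem~\ref{thm:A}. Fixing a subset of the markings follows Cela--Dawson--Markwig \cite{CDM}, who did so in genus $1$.

Well-spacedness in genus $1$ is due to Speyer \cite{Sp} and \cite{RSW}. Lam--Ng--Ranganathan \cite{LNR} give realizability criteria in genus $2$. Cela--Lian proved a Brill--Noether theorem for toric surfaces and asked for one in all dimensions \cite[Question~1.5]{CL}. Theorem~\ref{thm:B} answers the logarithmic version of their question for generic contact orders.

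In rank one, $D=g!\prod u_i^2$ is the classical degree of an Abel--Jacobi map. See \cite{Mu} for this computation and \cite{Fa} for the related de Jonqui\`eres formulas.

\subsection{Strategy and methods}

Each vertex of a type carries a system of equations. The system at the root is an Abel--Jacobi equation, and the others say that certain weighted power sums vanish. In \S\ref{sec:trans} we prove that all of them are transverse.

The difficulty at the root is that contact orders are discrete, so Bertini's theorem does not apply to them. We regard them as residues of logarithmic forms, which do vary continuously. Monodromy then shows that the obstruction space is stable under an operator that separates the contact points, and this forces it to vanish. The use of an algebraic connection together with large monodromy is inspired by work on Ax--Schanuel theorems \cite{BCFN,Gao}. The dimension bound it gives is akin to the geometric Zilber--Pink theorem of \cite{BD}. We use neither result.

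In \S\ref{sec:lift} we show that the vertex systems are the boundary values of a set of equations for $\overline\cZ$. Theorem~\ref{thm:C} then follows from the theory of Minkowski weights, as in \cite{CK}. We prove Theorem~\ref{thm:D} in \S\ref{sec:weights} by allowing the points to collide and subtracting the degenerate solutions.

\subsection{Limitations and future directions}\label{sec:limits}

Some restriction on $\delta$ is needed in Theorem~\ref{thm:B}. For $X=\PP^2$, degree $g$ and transverse contact, covers of lines form a family whose dimension exceeds the expected one by $1$. We do not make the exceptional set of contact orders explicit, and we claim nothing for transverse contact.

Theorem~\ref{thm:B} is false in genus $2$. Take $X=\PP^2$ with one contact point of order $k$ on each coordinate line. Then $\cZ$ should be empty, yet three Weierstrass points give a map for every even $k$.

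We do not treat varying complex structure. That problem involves cycles whose slopes are not generic even when $\delta$ is.

\subsection{Conventions}

We work over $\CC$. The dense open set of general pointed curves may depend on $\delta$. We write $K$ for the canonical bundle of $C$.

\section{Transversality at the vertices}\label{sec:trans}

\subsection{The vertex systems}

Let $\dd$ be a datum with slope $u$, and write $\rho=\rho(I)$. Put
\[
G=\{1,\dots,g\},\qquad G'=\{1,\dots,g-1,g+1\}.
\]
We consider three systems of $g\rho$ equations. In each, $\chi$ runs over $M$.
\begin{itemize}
\item[(R)] Here $I=P\sqcup F$, with $F$ identified with $\sF$. For $i\in F$, let $z_i$ be the corresponding point. The unknowns are distinct points $z_i\in C\smallsetminus\sF$ for $i\in P$, and the equations are $\sum_i\langle\chi,u_i\rangle z_i\sim0$.
\item[(O)] Here $|I|\ge2$. The unknowns are distinct numbers $t_i\in\CC$, up to affine transformations. The equations are $\sum_i\langle\chi,u_i\rangle t_i^e=0$ for $e\in G$.
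\item[(W)] Here $I=P\sqcup\{0\}$ with $P\neq\emptyset$. The unknowns are distinct numbers $t_i$ with $t_0=0$, up to scaling. The equations are those of (O), with $e\in G'$.
\end{itemize}

\begin{proposition}\label{prop:trans}
There is a proper Zariski closed subset of $\Lambda$ such that, for every slope $u$ outside it and a general pointed curve, the Jacobian matrix of each system has rank $g\rho$ at every solution.
\end{proposition}

The solution sets are therefore smooth of the expected dimension. This is $|P|-g\rho$ for (R) and $|I|-2-g\rho$ for (O) and (W). In particular, there are no solutions when this number is negative.

Restriction induces a surjection on the spaces $\Lambda$, and contraction does not change $\Lambda$. Only finitely many data arise from the global one by these operations. So for generic $\delta$ the proposition applies to all of them. We record two facts that follow from the definitions:
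\begin{gather}
\rho(J\cup J')+\rho(J\cap J')\ge\rho(J)+\rho(J'),\label{eq:super}\\
\text{passing from $\dd$ to $\dd/\pi$ lowers the expected dimension by $\eps(\pi)$.}\label{eq:drop}
\end{gather}
For (R), we only use partitions with at most one element of $F$ in each block.

\subsection{The root}

If a smooth irreducible variety $Y$ dominates $\mathcal M_g$, its monodromy group has finite index in $\mathrm{Sp}_{2g}(\Z)$. Hence $H^1(C,\CC)$ is an irreducible local system on $Y$, and the relative Jacobian has no constant part. The next lemma rests on a case of Manin's theorem of the kernel \cite{Ma}, whose short proof we include.

\begin{lemma}\label{lem:manin}
Let $g\ge3$, and let $(z_i)_{i\in I}$ be disjoint sections of the family of curves over such a $Y$. There are distinct numbers $c_i\in\Q$ such that $\sum_ic_i\operatorname{Res}_{z_i}\xi=0$ for every monodromy invariant class $\xi\in H^1(C\smallsetminus\{z_i\},\CC)$.
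\end{lemma}

\begin{proof}
The residues of invariant classes form a subspace of $\CC^I$ defined over $\Q$. If it contains no difference of two coordinate vectors, a general rational vector in its annihilator has distinct entries, and we are done.

Otherwise there is an invariant class $\xi$ with periods in $2\pi\sqrt{-1}\,\Z$ and residue divisor $k(z_i-z_j)$, where $k>0$ and $i\ne j$. The image of $\xi$ in $H^1(\mathcal O_C)$ is, up to sign, a single-valued logarithm of the section $k(z_i-z_j)$ of the Jacobian. Dividing the logarithm by $\ell$ gives an $\ell$-th root of this section. The root is algebraic, because it is a section of a finite \'etale cover.

By the Lang--N\'eron theorem \cite{LN}, an abelian scheme over $Y$ with no constant part has a finitely generated group of sections. So $k(z_i-z_j)\sim0$. A cover of $\PP^1$ totally ramified over two points has at most $2g$ other branch points. Such curves depend on at most $2g-1<3g-3$ moduli, a contradiction.
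\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trans} for \textup{(R)}]
The cokernel of the Jacobian matrix is dual to
\[
\mathrm{Ob}=\{\phi\in M\otimes H^0(K):\ \langle\phi(z_i),u_i\rangle=0\text{ for all }i\in P\}.
\]

\emph{Step 1: the exceptional set.} Let $\mathcal B$ be a finite \'etale cover of a dense open subvariety of $\mathcal M_{g,n_0}$, parametrizing all labellings of the Weierstrass points. Let $\mathcal S\to\mathcal B$ parametrize the unknowns of (R). On $\mathcal S$, consider the local system $\mathbb L$ of pairs
\[
(\xi,u')\in\Hom\big(M,H^1(C\smallsetminus\{z_i\},\CC)\big)\times\Lambda_\CC
\quad\text{with}\quad \operatorname{Res}_{z_i}\xi(\chi)=\langle\chi,u_i'\rangle .
\]
It sits in an exact sequence
\[
0\to\Hom(M,H^1(C,\CC))\to\mathbb L\to\Lambda_\CC\to0 .
\]
Let $\mathcal E\to\mathcal S$ be the algebraic vector bundle of those pairs for which $\xi$ takes values in $H^0(K+\sum z_i)$. The pullback of $\mathbb L\otimes\mathcal O$ to $\mathcal E$ has a tautological section $\eta$. The Gauss--Manin connection gives an algebraic bundle map $\nabla\eta\colon T\mathcal E\to\mathbb L\otimes\mathcal O$.

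By Noetherian induction, partition $\mathcal E$ into finitely many smooth irreducible locally closed subvarieties $\mathcal V$ such that $\nabla\eta|_{T\mathcal V}$ and the differential of $\mathcal V\to\Lambda_\CC$ have constant rank. The exceptional set is the closure of the union of the images of those $\mathcal V$ for which $\mathcal V\to\Lambda_\CC$ is not a submersion.

Let $u$ be a slope outside this set. Suppose that an irreducible variety $Y\subseteq\mathcal S$ of solutions with $\mathrm{Ob}\ne0$ dominates $\mathcal M_{g,n_0}$. Lift $Y$ to $\mathcal E$ by taking $\xi(\chi)$ to be the logarithmic differential of a function with divisor $\sum\langle\chi,u_i\rangle z_i$. Its periods lie in $2\pi\sqrt{-1}\,\Z$, so $\eta|_Y$ is flat. After shrinking, $Y$ is smooth over $\mathcal B$ and lies in a single $\mathcal V$. By the choice of $u$, the map $\mathcal V\to\Lambda_\CC$ is a submersion.

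\emph{Step 2: a local subsystem.} Let $\mathbb I=\nabla\eta(T\mathcal V)|_Y$. In a local flat frame, $\eta|_{\mathcal V}$ is a map of constant rank to a vector space. Its image is locally a submanifold, with tangent space $\mathbb I_y$ at $\eta(y)$. Since $\eta$ is constant along $Y$, so is $\mathbb I_y$. Thus $\mathbb I$ is a local subsystem of $\mathbb L|_Y$, and it surjects onto $\Lambda_\CC$. By irreducibility of $H^1(C,\CC)$,
\[
\mathbb I\cap\Hom(M,H^1(C,\CC))=\Hom(M_\CC/M',H^1(C,\CC))
\]
for some subspace $M'\subseteq M_\CC$.

Let $\chi\in M'$ and $u'\in\Lambda_\CC$. Choose $(\xi,u')\in\mathbb I$. The class $\xi(\chi)$ does not depend on this choice, so it is monodromy invariant. With $c_i$ as in Lemma~\ref{lem:manin}, we get $\sum_ic_i\chi_i(u_i')=0$. This holds for every $u'$, so
\begin{equation}\label{eq:cM}
c\cdot\chi:=(c_i\chi_i)_i\in\Lambda_\CC^\perp=M_\CC\qquad\text{for all }\chi\in M'.
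\end{equation}

\emph{Step 3: the obstructions.} Fix $y\in Y$ and $\phi\in\mathrm{Ob}$. Through the quotient
\[
H^1(C\smallsetminus\{z_i\},\CC)\big/H^0\big(K+\textstyle\sum z_i\big)=H^0(K)^*,
\]
the element $\phi$ defines a functional on $\mathbb L_y$. We claim that it kills $\nabla\eta(T_y\mathcal E)$.

The space $T_y\mathcal E$ is spanned by $T_yY$, the directions along the fibre of $\mathcal E\to\mathcal S$, and the motions of a single $z_i$, $i\in P$, on the fixed curve with fixed residues. On the first, $\nabla\eta$ vanishes. On the second, it takes values in logarithmic forms. On the third, it gives a differential of the second kind with principal part $u_i\,dx/x^2$ at $z_i$. This pairs with $\phi$ to a multiple of $\langle\phi(z_i),u_i\rangle=0$. The claim follows.

In particular $\phi$ kills $\mathbb I_y$, so $\phi\in M'\otimes H^0(K)$. By \eqref{eq:cM}, $c\cdot\phi\in M\otimes H^0(K)$. Also $\langle(c\cdot\phi)(z_i),u_i\rangle=c_i\langle\phi(z_i),u_i\rangle$, so $c\cdot\phi\in\mathrm{Ob}$. Hence $c$ has an eigenvector in $\mathrm{Ob}$. The $c_i$ are distinct, so this eigenvector lies in $(M\cap V_i^*)\otimes H^0(K)=0$ for some $i$. This is a contradiction.
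\end{proof}

\subsection{The rational vertices}

Now let $u$ vary in $\Lambda_\CC$, and do not divide the configurations $t$ by any group. The cokernel of the Jacobian matrix is dual to the space of \emph{obstructions}. These are the polynomials $\Phi\in M_\CC[t]$, modulo constants, that involve only the exponents of the system and satisfy $\langle\Phi'(t_i),u_i\rangle=0$ for every movable index $i$.

Suppose that an irreducible component $Y$ of the locus of obstructed solutions $(t,u)$ dominates $\Lambda_\CC$. At a general point, $TY\to\Lambda_\CC$ is onto. Let $\Phi$ be an obstruction at this point. The function $\sum_i\langle\Phi(t_i),u_i\rangle$ vanishes on $Y$. Differentiating it gives $\sum_i\langle\Phi(t_i),u'_i\rangle=0$ for all $u'\in\Lambda_\CC$. So $(\Phi_i(t_i))_i\in M_\CC$, where $\Phi_i$ is the component of $\Phi$ in $V_i^*$. Subtracting this constant, we normalize $\Phi$ so that
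\begin{equation}\label{eq:norm}
\Phi_i(t_i)=0\qquad\text{for all }i\in I .
\end{equation}
In both cases we derive a contradiction at a general point of $Y$.

\begin{proof}[Proof of Proposition~\ref{prop:trans} for \textup{(O)}]
This argument works for every $g\ge1$. The derivatives of obstructions are the polynomials $\Psi$ of degree less than $g$ with $\langle\Psi(t_i),u_i\rangle=0$ for all $i$. By \eqref{eq:norm}, this space is preserved by the linear operator $\Phi'\mapsto t\Phi'-g\Phi$.

An eigenvector satisfies $(t-\lambda)\Phi'=g\Phi$, so $\Phi=(t-\lambda)^g\chi$ with $0\ne\chi\in M_\CC$. By \eqref{eq:norm}, $\chi_i=0$ unless $t_i=\lambda$. So $\chi$ lies in a single summand, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trans} for \textup{(W)}]
We use induction on $|I|$. Let $Q$ be the space of $M_\CC$-valued polynomials with exponents in $\{0\}\cup G'$. It has dimension $(g+1)\rho$. Put
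\[
O=\{\Theta\in Q:\ \langle\Theta(t_i),u_i\rangle=0\text{ for all }i\in I\}.
\]
Let $O'\subseteq O$ be the space of normalized obstructions. Let $k$ be the dimension of the image of $Y$ in the space of configurations $t$. We prove four inequalities.

(i) $\dim O\le2\rho$. The point $t$ solves (O) with $g-1$ in place of $g$. By the case just proved, $O$ contains no nonzero polynomial of degree at most $g-2$. So an element of $O$ is determined by its coefficients of $t^{g-1}$ and $t^{g+1}$.

(ii) $\dim O'\ge\dim O-\rho$. Indeed, every $\Theta\in O$ with $\Theta(0)=0$ equals $t\Phi'$ for an obstruction $\Phi$.

(iii) $k+\dim O'\le\dim O$. Let $0\ne\Phi\in O'$ and $i\in P$. Then $\Phi_i$ is not identically zero. Otherwise $\Phi$ would be an obstruction for the restriction to $I\smallsetminus\{i\}$, contrary to the inductive hypothesis. (If $|I|=2$, that restriction has $M=0$.) By \eqref{eq:norm}, $\Phi$ therefore determines $t$ up to finitely many choices. So, as $(t,u)$ varies in a dense open subset of $Y$, the spaces $O'$ sweep out a subvariety of $Q$ of dimension at least $k+\dim O'$.

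Now differentiate \eqref{eq:norm} in this family and pair with $u_i$. We get
\[
\langle\dot\Phi(t_i),u_i\rangle=-\dot t_i\langle\Phi'(t_i),u_i\rangle=0 ,
\]
where for $i=0$ we use $\dot t_0=0$. Thus $\dot\Phi\in O$, and the subvariety has dimension at most $\dim O$.

(iv) $g\rho+1\le k+\dim O$. For fixed $t$, the solutions $u$ form the kernel of a linear map $\bigoplus_i(V_i)_\CC\to Q^*$. Its cokernel is dual to the space of $\Theta\in Q$ satisfying \eqref{eq:norm}, which is contained in $O$. Since $\sum_i\dim V_i=\dim\Lambda+\rho$, we obtain
\[
\dim Y\le k+\dim\Lambda-g\rho+\dim O.
\]
On the other hand, $Y$ dominates $\Lambda_\CC$ and is invariant under scaling of $t$. So $\dim Y\ge\dim\Lambda+1$.

By (ii) and (iii), $k\le\rho$. Then (i) and (iv) give $g\rho+1\le3\rho$, which is false for $g\ge3$.
\end{proof}

\section{Lifting tropical curves to algebraic curves}\label{sec:lift}

For $1\le e\le g$, let $\cH_e$ be the bundle on $C$ with fibre $H^0(K-(e-1)c)$ at $c$. Since the Weierstrass points are simple, these bundles form a complete flag in the trivial bundle $\cH_1$, and
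\begin{equation}\label{eq:flag}
\cH_e/\cH_{e+1}\cong K^e\quad(e<g),\qquad \cH_g\cong K^g(-\sW).
\end{equation}
Let $x$ be a local coordinate and $\kappa$ a local equation of $\sW$, with $\kappa=1$ away from $\sW$. Integrating a frame adapted to the flag gives primitives of a basis of $H^0(K)$, holomorphic in $c$, of the form
\begin{equation}\label{eq:Omega}
\Omega_e^c=(x-c)^e+O\big((x-c)^{e+1}\big)\quad(e<g),\qquad
\Omega_g^c=\kappa(c)(x-c)^g+O\big((x-c)^{g+1}\big).
\end{equation}
For $c\in\sW$, the function $\Omega_g^c$ vanishes to order exactly $g+1$ at $c$.

The stratum of $\overline{\Conf}$ of type $\sigma$ is a product over the vertices $v$. The factor at $v$ is the space of unknowns of (R), (W) or (O) for $\dd_v$, according to the kind of $v$.

\begin{proposition}\label{prop:lift}
The variety $\overline\cZ$ is smooth and transverse to the stratum of $\sigma$. It meets this stratum in the product of the solution sets of the vertex systems.
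\end{proposition}

\begin{proof}
Let $y$ be a point of the stratum. The Abel--Jacobi map $\sum\delta_j\otimes z_j$ extends to $\overline{\Conf}$. If it is nonzero at $y$, then $y$ lies in neither set. Otherwise, let $\mathcal A$ be its local logarithm vanishing at $y$. Near $y$, the scheme $\cZ$ is cut out in $\Conf$ by the functions $\mathcal A(\chi\otimes\omega)$, for $\chi\in(M_X)_\Q$ and $\omega\in H^0(K)$.

For a vertex or edge, consider the subgroup of $M_X$ supported on the legs beyond it. For a leg this subgroup is zero. At each vertex $v$, choose a rational complement $M^v$, inside the subgroup of $v$, to the sum of the subgroups of the outgoing edges. Then $(M_X)_\Q=\bigoplus_vM^v$, and $M^v$ is identified with the rational span of the group of $\dd_v$. The equations with $\chi\in M^o$ restrict on the stratum to (R).

Let $v\ne o$. Take the coordinate $x$ centred at the point of $C$ to which the component of $v$ contracts. For $\chi\in M^v$,
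\begin{equation}\label{eq:A}
\mathcal A(\chi\otimes d\Omega)=\sum_{z_j\text{ beyond }v}\langle\chi,\delta_j\rangle\,\Omega(z_j).
\end{equation}
Choose legs $l_0,l_1$ in different branches beyond $v$, with $l_0\in\sW$ if $v$ is a Weierstrass vertex. Put
\[
c=x(l_0),\qquad q=x(l_1)-c,\qquad t_j=(x(z_j)-c)/q .
\]
These are the usual local functions on the Fulton--MacPherson space. They are holomorphic near $y$, the function $q$ vanishes on the stratum, and the $t_j$ restrict to the positions of the branches on the component of $v$.

If $v$ is a Weierstrass vertex, then $c=0$. Apply \eqref{eq:A} to $\Omega_e^0/q^e$ for $e<g$ and to $\Omega^0_g/q^{g+1}$. The resulting functions are holomorphic near $y$. On the stratum they restrict to (W), up to nonzero constants.

If $v$ is ordinary, use $\Omega^c_e/q^e$ for $e<g$ and $\Omega_g^c/\kappa(c)q^g$. At $x=c+qt$, these equal $t^e+O(q)$ and $t^g+O(q/\kappa(c))$. The ratio $q/\kappa(c)$ is holomorphic and vanishes on the stratum. This is clear if $\kappa=1$. Otherwise it holds because the Weierstrass leg branches off before $v$. So the resulting functions restrict to (O).

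We have found $gr$ holomorphic functions near $y$. They cut out $\cZ$ in $\Conf$, since we divided only by functions invertible there. By Proposition~\ref{prop:trans}, their restrictions to the stratum have independent differentials at every common zero. Their zero locus is therefore smooth and transverse to the stratum. In particular it has no component in the boundary, so it equals $\overline\cZ$.
\end{proof}

This proves Theorem~\ref{thm:B}(c). It also proves (a) on $\cZ\times T$. A map with some markings in $\sW$ solves (R) for the contraction that merges these markings with the corresponding Weierstrass points. This contraction still has $\rho=r$. By Proposition~\ref{prop:trans}, such maps are smooth points of the space of maps, and they form a locus of dimension less than $d$. This completes the proof of (a).

\begin{corollary}\label{cor:ws}
Every zero-dimensional stratum of $\overline\cZ$ has well-spaced type. For a well-spaced type, $w(\sigma)$ is the product of the numbers of solutions of the vertex systems.
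\end{corollary}

\begin{proof}
At a zero-dimensional stratum, each vertex system has a solution and expected dimension zero. This gives the equalities in Definition~\ref{def:ws}. A solution for $\dd_v$ restricts to a solution for $\dd_v|_{J\cup F_v}$. The expected dimension of the latter system is then nonnegative, which is \eqref{eq:hall}. The second claim is immediate from Proposition~\ref{prop:lift}.
\end{proof}

\section{Proof of the correspondence theorem, Part I}

Put $U=\cZ\times T$, $\overline U=\overline\cZ\times X$ and $Y=\prod_i(Z_i\cap T)$. Let $\ev\colon U\to T^n$ be the evaluation map. The maps outside $U$ form a locus of dimension less than $d$. By Kleiman's theorem, the maps counted by $\mathsf N^{\mathrm{alg}}$ form the finite reduced scheme $\ev^{-1}(Y)$.

\begin{lemma}\label{lem:ev}
On the cone of a zero-dimensional stratum of $\overline U$ of type $\sigma$, the orders of vanishing of $\ev$ along the boundary divisors define the tropical evaluation map of $\sigma$.
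\end{lemma}

\begin{proof}
The factor $X$ accounts for $f(p_1)$. Consider a boundary divisor of $\overline\cZ$, corresponding to an edge $e$, and a small arc transverse to it at a general point. By Proposition~\ref{prop:lift}, the arc is transverse to the boundary of $\overline{\Conf}$. So the universal curve over the arc is a smooth surface with special fibre $C\cup E$, where $E^2=-1$.

After rescaling, $\chi\circ f$ has divisor $\sum\langle\chi,\delta_j\rangle z_j+kE$ on this surface. Intersecting with $E$ gives $k=\langle\chi,u_e\rangle$. Hence $f(p_i)/f(p_1)$ has order $u_e$ if $e$ leads to $p_i$ but not to $p_1$. It has order $-u_e$ in the opposite case, and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Choose a smooth projective fan in $(N_X)^n_\R$ in which the tropicalization of $Y$ and the image of each cone of $\overline U$ are unions of cones. Let $X'$ be its toric variety. Pulling back the fan gives a toroidal modification $U'\to\overline U$ and an extension $\ev\colon U'\to X'$ that maps cones onto cones.

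Both $\ev(U')$ and $\overline Y$ meet the torus orbits of $X'$ properly, and the Minkowski weight of $[\overline Y]$ is $c$; see \cite[Chapter~6]{MS}. By Kleiman's theorem on each orbit, $\ev(U')$ and $\overline Y$ do not meet on the boundary. Thus $\mathsf N^{\mathrm{alg}}=\ev_*[U']\cdot[\overline Y]$.

Let $\theta$ be a $d$-dimensional cone of $X'$. The preimage of the orbit closure $V(\theta)$ consists of the zero-dimensional strata whose cones $\sigma'$ map isomorphically onto $\theta$. Near such a point, the $d$ equations of $V(\theta)$ pull back to independent monomials times units. The units can be absorbed in the toric chart, so the local intersection number is $[N_\theta:\ev(N_{\sigma'})]$. By Corollary~\ref{cor:ws} and Lemma~\ref{lem:ev}, the Minkowski weight of $\ev_*[U']$ is
\[
c'(\theta)=\sum_{\sigma:\ \theta\subseteq\ev(\sigma)}w(\sigma)\,[N_\theta:\ev(N_\sigma)].
\]
The fan displacement rule \cite{FS} gives the intersection number as
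\[
\sum c'(\theta)\,c(\tau)\,[N_X^n:N_\theta+N_\tau],
\]
summed over pairs for which $\theta$ meets $\tau+\mathbf v$. For such a pair $N_\theta\cap N_\tau=0$. So the two lattice indices multiply to $[N_X^n:\ev(N_\sigma)+N_\tau]$.
\end{proof}

\section{Proof of the correspondence theorem, Part II}\label{sec:weights}

We now allow the points to collide. That is, we regard (R) as a system on $C^P$, and (O) and (W) as systems on $\PP^{|I|-2}$. A solution determines a partition $\pi$ of $I$ into sets of coinciding points. Solutions with partition $\pi$ are the same as solutions with distinct points for $\dd/\pi$. By \eqref{eq:drop}, they exist only if $\eps(\pi)$ is at most the expected dimension for $\dd$.

\subsection{Isolated degenerate solutions}

\begin{lemma}\label{lem:mult}
Consider \textup{(R)} or \textup{(W)} with expected dimension zero, and a solution with partition $\pi$. Suppose that every block is critical, and that $\eps\ge0$ on the nonempty subsets of each block. Then the solution is isolated, with multiplicity $\prod_{J\in\pi}\gamma_J^{\rho(J)}$. Here $\gamma_J=\sbb$ if $J$ sits at a Weierstrass point (at $t=0$ for \textup{(W)}), and $\gamma_J=\sa$ otherwise.
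\end{lemma}

\begin{proof}
Consider (R) first. In each block choose a base point, taking the fixed point if there is one. As local coordinates, use the displacements of the movable base points and the differences $s_i$ between the other points and their base points. Choose a basis of $M_\Q$ containing a basis of each $M_J$.

For $\chi\in M_J$, use the primitives \eqref{eq:Omega} centred at the base point of $J$. The equations begin with the forms $\sum_{i\in J}\langle\chi,u_i\rangle s_i^e$. Here $e\in G'$ at a Weierstrass point, and $e\in G$ otherwise. These forms vanish simultaneously only when $s_i=0$ for all $i\in J$. Indeed, any other zero would solve (O) or (W) for a contraction $(\dd|_J)/\pi'$, whose expected dimension is $-1-\eps(\pi')<0$.

The remaining equations are as many as the movable base points. By Proposition~\ref{prop:trans} for $\dd/\pi$, their linear parts are independent modulo the $s_i$. So the initial forms of all the equations have no common zero except the origin. The multiplicity is then the product of their degrees \cite[\S12.4]{Fu}.

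For (W), normalize one nonzero base point to be $1$, and use the span of the $t^e$, $e\in\{0\}\cup G'$, as the space of primitives. Its Wronskian is a nonzero multiple of $t$. So it has bases as in \eqref{eq:Omega}, and the same proof applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}\textup{(a)} and \textup{(b)}]
At an ordinary vertex, \eqref{eq:hall} says that $\eps(J)\ge1$ whenever $|J|\ge2$. So there are no degenerate solutions. B\'ezout's theorem gives $\sa^{\rho(I_v)}$ solutions, all reduced.

At a Weierstrass vertex, \eqref{eq:hall} gives $\eps(J)\ge0$ and $\eps(J\cup\{0\})\ge1$ for nonempty $J\subseteq P_v$. So the partitions that can occur are the partitions of $P_v$ into critical blocks. Contracting critical blocks does not change $\eps$ on unions of blocks. Hence each such $\dd_v/\pi$ satisfies the same hypotheses as $\dd_v$.

Let $n(\pi)$ be the number of solutions with distinct points for $\dd_v/\pi$. B\'ezout's theorem and Lemma~\ref{lem:mult}, applied to $\dd_v/\pi$, give
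\[
\sa^{\rho(\pi)}\,\sbb^{\rho(I_v)-\rho(\pi)}=\sum_{\pi'\ge\pi}\sa^{\rho(\pi')}\,n(\pi').
\]
M\"obius inversion gives the stated formula for $n(\hat0)$.
\end{proof}

\subsection{The contribution of a diagonal}

\begin{lemma}\label{lem:diag}
Consider a datum on a set $B$ with generic slope. Suppose that $\rho(B)=s\geq1$ and $|B|=gs$, and that $\eps\ge0$ on the proper nonempty subsets of $B$. Near the small diagonal $\Delta\subseteq C^B$, let $\mathcal A$ be the section of the trivial bundle $(M\otimes H^0(K))^*$ given by
\[
\mathcal A(\chi\otimes d\Omega)=\sum_i\langle\chi,u_i\rangle\,\Omega(z_i).
\]
Then $\Delta$ is a connected component of the zero locus of $\mathcal A$, and the localized Euler number of $\mathcal A$ along $\Delta$ is $\scc_s$.
\end{lemma}

\begin{proof}
Put $k=gs$, and let $z_1$ be one of the coordinates. Blow up the points $(w,\dots,w)$ for $w\in\sW$, and then the strict transform of $\Delta$. Call the exceptional divisors $E_1$ and $E_2$. The preimage of $\Delta$ is the divisor $H=E_1+E_2$. Let $\omega=z_1^*\sW-E_1$ be the strict transform of $\{z_1\in\sW\}$. It is disjoint from $E_2$.

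Pull back the bundles $\cH_e$ by $z_1$, and form the vector bundle
\[
\cH'=\sum_{e<g}\cH_e(eH)+\cH_g(gH+E_1)\ \supseteq\ \cH_1 .
\]
By \eqref{eq:Omega} with $c=z_1$, the section $\mathcal A$ extends to a section $\mathcal A'$ of $(M\otimes\cH')^*$ near $H$. We claim that $\mathcal A'$ has no zero on $H$. Let $q$ be a local equation of $H$.

On $E_2$, the numbers $t_i=(x(z_i)-x(z_1))/q$ are not all equal. As in the proof of Proposition~\ref{prop:lift}, the vanishing of $\mathcal A'$ is the system (O) in the $t_i$. This system has expected dimension $-2$. By \eqref{eq:drop} and the hypothesis on $\eps$, it has no solution, even with collisions.

On $E_1\smallsetminus E_2$, centre $x$ at the Weierstrass point. The numbers $t_i=x(z_i)/q$ are not all equal. As $q\to0$, the space of functions $\Omega(qt)$ modulo constants tends to the span of the $t^e$ with $e\in G'$. The frame $\Omega^{z_1}_e/q^e$, $\Omega_g^{z_1}/q^{g+1}$ of $\cH'$ tends to polynomials of distinct positive degrees, hence to a basis of this span. So the vanishing of $\mathcal A'$ is the system (W) on $B\sqcup\{0\}$, with $V_0=0$. Its expected dimension is $-1$, and every partition that does not put $B$ in one block has $\eps\ge0$. This proves the claim.

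The two bundles, with their sections, agree away from $H$. So the localized Euler number of $\mathcal A$ is the difference of their top Chern numbers. The first bundle is trivial. Put $\zeta=-z_1^*K$ and $\xi=\zeta-H$. By \eqref{eq:flag}, the number we want is
\begin{equation}\label{eq:chern}
-\int c_k\big((M\otimes\cH')^*\big)=-((g-1)!)^s\int\xi^{k-s}(g\xi+\omega)^s .
\end{equation}

The class $\xi$ is pulled back from the blow-up of $C^B$ along $\Delta$. The exceptional divisor of that blow-up is $C\times\PP^{k-2}$, and $\xi$ restricts to the hyperplane class on it. Therefore $\xi^{k-1}H=0$. Using $\zeta^2=0$, we find
\[
\xi^k=\xi^{k-1}\zeta=-\xi^{k-2}H\zeta=-(2-2g).
\]
Each of the $g^3-g$ components of $\omega$ is the blow-up of $C^{k-1}$ at a point. On it, both $\xi$ and $\omega$ restrict to minus the exceptional divisor. Hence $\xi^{k-j}\omega^j=-(g^3-g)$ for $j\ge1$. So \eqref{eq:chern} equals
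\[
((g-1)!)^s\Big[(2-2g)g^s+(g^3-g)\big((g+1)^s-g^s\big)\Big]=\scc_s.\qedhere
\]
\end{proof}

\subsection{The weight of the root}

\begin{proof}[Proof of Theorem~\ref{thm:D}\textup{(c)}]
We show that the number of solutions of (R) with distinct points satisfies the recursion of Construction~\ref{con:nu}. The case $P=\emptyset$ is trivial, and the vanishing case follows as in Corollary~\ref{cor:ws}. Take $A$, $B$ and $s$ as in the construction.

Fix one of the solutions $z_A$ for $\dd|_{A\cup F}$. It is reduced. The remaining equations describe the fibre over $0$ of the map
\[
C^B\longrightarrow(M/M_{A\cup F})^*\otimes\Jac(C)\cong\Jac(C)^s,\qquad z_B\longmapsto\sum_{i\in I}u_i\otimes z_i .
\]
This map has degree $D(u_B)$. To see this, let $a_l,b_l$ be a symplectic basis of $H^1(C,\Z)$, and let $u_i^1,\dots,u_i^s$ be the coordinates of $u_i$. The class of a point pulls back to
\[
\prod_{l=1}^g\prod_{k=1}^s\Big(\sum_{i\in B}u_i^k\,z_i^*a_l\Big)\Big(\sum_{i\in B}u_i^k\,z_i^*b_l\Big).
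\]
A monomial in this product is nonzero only if each factor of $C^B$ receives $a_lb_l$ for a single $l$. This assignment is an ordered partition $(B_1,\dots,B_g)$ of $B$. Its coefficient is $\prod_l\det(u_i:i\in B_l)^2$.

The degree is the sum of the localized Euler numbers of the connected components of the fibre. We now list these components. Let $\emptyset\ne J\subsetneq B$ and $x\in A\cup F$. By \eqref{eq:super} and the maximality of $A$,
\[
g\rho(J)\le g\rho(J\cup\{x\})\le g\rho(A\cup F\cup J)-g\rho(A\cup F)<|J| .
\]
Hence $\eps(J)\ge0$ and $\eps(J\cup\{x\})\ge1$. In the same way $\rho(B)\le\rho(B\cup\{x\})\le s$, and
\[
\eps(B)=g\big(s-\rho(B)\big)-1,\qquad \eps(B\cup\{x\})=g\big(s-\rho(B\cup\{x\})\big).
\]
The partition $\pi$ of a point of the fibre has $\eps(\pi)\le0$, and each block contains at most one element of $A\cup F$. This leaves three cases.
\begin{enumerate}
\item The points of $B$ do not all coincide. Then $\pi$ is a partition of $B$ into critical blocks. By Lemma~\ref{lem:mult}, the point is isolated with multiplicity $\sa^{\rho(\pi)}$.
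\item They all coincide and $\rho(B)<s$. Then $\pi=\pi_x$ for some $x$ with $\rho(B\cup\{x\})=s$. By Lemma~\ref{lem:mult}, the point is isolated with multiplicity $\gamma_x^s$.
\item They all coincide and $\rho(B)=s$. Then $M_{A\cup F}\oplus M_B$ has finite index in $M$, so $\sum_{i\in B}\langle\chi,u_i\rangle=0$ for all $\chi\in M$. The map is therefore constant on the small diagonal. The diagonal lies in the fibre exactly when $z_A$ solves the system for $\dd/\pi_x$, for any one $x\in F$. It then contributes $\scc_s$, by Lemma~\ref{lem:diag} applied to $\dd|_B$.
\end{enumerate}
Summing over $z_A$ and isolating the term $\pi=\hat0$ gives the recursion.
\end{proof}

\subsection{Existence of maps}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(b)}]
Suppose that a map exists. Then the differential $\bigoplus_jT_{z_j}C\to N_X\otimes H^1(\mathcal O_C)$ is onto. So for every subspace $H\subseteq(N_X)_\Q$, at least $g\cdot\operatorname{codim}H$ of the $\delta_j$ lie outside $H$. By Edmonds' base packing theorem \cite{Ed}, this condition is equivalent to the existence of $g$ disjoint bases.

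Conversely, let $B_1,\dots,B_g$ index disjoint bases among the $\delta_j$. Choose one leg in $B_1$, and group it with all legs outside $\sF\cup B_1\cup\dots\cup B_g$. Attach this group to a single ordinary vertex, if it has more than one element. Attach all other legs to the root. The ordinary vertex has $\rho=0$, because $B_2$ lies outside it. So it imposes no equations, and at the root $|P|=gr$ and $\rho=r$.

The polynomial $D(u_P)$ on $\Lambda_X$ is nonzero. Indeed, it is a sum of squares, and in the term given by $B_1,\dots,B_g$ only the first determinant has been modified. That determinant is a nonzero polynomial, because the $\delta_j$ with $j\notin B_2$ can be chosen freely in their spaces $V_j$.

Every basis chosen from $u_P$ has at least $\rho(J\cup F)$ elements in a given $J\subseteq P$. So $D(u_P)\ne0$ implies \eqref{eq:hall} at the root.

In Construction~\ref{con:nu}, every nontrivial contraction lowers $\rho(I)$. Also $D(u_P)=D(u_A)D(u_B)$, since the nonzero determinants are block triangular. By induction, $\nu(\dd_o)$ has degree $2gr$, with top homogeneous part $D(u_P)$. Thus $\nu(\dd_o)$ is a nonzero polynomial on $\Lambda_X$. We add its zero set to the exceptional set, for each of the finitely many choices of $B_1,\dots,B_g$. Then the root system has a solution, and $\overline\cZ\ne\emptyset$ by Proposition~\ref{prop:lift}.
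\end{proof}

\begin{thebibliography}{BCFN}
\bibitem[ACGS]{ACGS} D. Abramovich, Q. Chen, M. Gross, B. Siebert, \emph{Decomposition of degenerate Gromov--Witten invariants}, Compos. Math. 156 (2020).
\bibitem[BD]{BD} F. Barroero, G. Dill, \emph{On the Zilber--Pink conjecture for complex abelian varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).
\bibitem[BMT]{BMT} I. Biswas, R. Mukherjee, V. Thakre, \emph{Genus two enumerative invariants in del-Pezzo surfaces with a fixed complex structure}, arXiv:1511.04900.
\bibitem[BCFN]{BCFN} D. Bl\'azquez-Sanz, G. Casale, J. Freitag, J. Nagloo, \emph{A differential approach to Ax--Schanuel, I}, arXiv:2102.03384.
\bibitem[CDM]{CDM} A. Cela, E. Dawson, H. Markwig, \emph{Tropically counting planar elliptic curves with fixed skeleton}, arXiv:2612.22717.
\bibitem[CK]{CK} A. Cela, S. Koyama, \emph{Genus one correspondence between tropical and algebraic curves}, arXiv:2607.06426.
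\bibitem[CL]{CL} A. Cela, C. Lian, \emph{A Brill--Noether theorem for (toric) surfaces}, arXiv:2503.18905.
\bibitem[Ed]{Ed} J. Edmonds, \emph{Lehman's switching game and a theorem of Tutte and Nash-Williams}, J. Res. Nat. Bur. Standards 69B (1965).
\bibitem[Fa]{Fa} G. Farkas, \emph{Generalized de Jonqui\`eres divisors on generic curves}, arXiv:2210.07843.
\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem[FM]{FM} W. Fulton, R. MacPherson, \emph{A compactification of configuration spaces}, Ann. of Math. 139 (1994).
\bibitem[FS]{FS} W. Fulton, B. Sturmfels, \emph{Intersection theory on toric varieties}, Topology 36 (1997).
\bibitem[Ga]{Gao} Z. Gao, \emph{Mixed Ax--Schanuel for the universal abelian varieties and some applications}, arXiv:1806.01408.
\bibitem[Io]{Io} E. Ionel, \emph{Genus 1 enumerative invariants in $\PP^n$ with fixed $j$ invariant}, Duke Math. J. 94 (1998).
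\bibitem[LNR]{LNR} M. Lam, C. K. Ng, D. Ranganathan, \emph{Combinatorics of Hurwitz degenerations and tropical realizability}, arXiv:2410.20831.
\bibitem[LN]{LN} S. Lang, A. N\'eron, \emph{Rational points of abelian varieties over function fields}, Amer. J. Math. 81 (1959).
\bibitem[Li]{Li} C. Lian, \emph{Degenerations of complete collineations and geometric Tevelev degrees of $\PP^r$}, J. Reine Angew. Math. (2024).
\bibitem[MS]{MS} D. Maclagan, B. Sturmfels, \emph{Introduction to tropical geometry}, AMS, 2015.
\bibitem[Ma]{Ma} Yu. Manin, \emph{Rational points on algebraic curves over function fields}, Izv. Akad. Nauk SSSR Ser. Mat. 27 (1963).
\bibitem[Mi]{Mi} G. Mikhalkin, \emph{Enumerative tropical algebraic geometry in $\R^2$}, J. Amer. Math. Soc. 18 (2005).
\bibitem[Mu]{Mu} S. Mullane, \emph{Divisorial strata of abelian differentials}, arXiv:1509.03648.
\bibitem[NS]{NS} T. Nishinou, B. Siebert, \emph{Toric degenerations of toric varieties and tropical curves}, Duke Math. J. 135 (2006).
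\bibitem[Pa]{Pa} R. Pandharipande, \emph{Counting elliptic plane curves with fixed $j$-invariant}, Proc. Amer. Math. Soc. 125 (1997).
\bibitem[RSW]{RSW} D. Ranganathan, K. Santos-Parker, J. Wise, \emph{Moduli of stable maps in genus one and logarithmic geometry, II}, Algebra Number Theory 13 (2019).
\bibitem[Sp]{Sp} D. Speyer, \emph{Parameterizing tropical curves I: curves of genus zero and one}, Algebra Number Theory 8 (2014).
\bibitem[Zi1]{Z2} A. Zinger, \emph{Enumeration of genus-two curves with a fixed complex structure in $\PP^2$ and $\PP^3$}, arXiv:math/0201254.
\bibitem[Zi2]{Z3} A. Zinger, \emph{Enumeration of genus-three plane curves with a fixed complex structure}, arXiv:math/0203058.
\end{thebibliography}

\end{document}
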